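# Scaled Spectroscopy of Helium at Any Angular Momentum: Cancellation of the Non-Collinear Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scaled spectra of the two-electron atom near the double ionization threshold, for every angular momentum, parity and spin. In a single spectrum, non-collinear periodic orbits generally contribute at the same order as collinear ones. We prove that they cancel in the difference between the $\mathbf P^o$ and $\mathbf D^o$ spectra. What remains is a sum over collinear orbits alone, with the bending mode in its ground state. Combinations of four spectra isolate each excited bending level in the same way. The cancellation extends to bifurcating orbits and to one-parameter families. We assume that the collinear orbits are nondegenerate, and we exclude trajectories joining two triple collisions. The latter restriction is shown to be void below the action of the Wannier orbit.

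## I. INTRODUCTION

The doubly excited states of helium are a standard test of semiclassical mechanics in a non-integrable system. Many of their energies are reproduced by periodic orbits on which the electrons move along one line, either on opposite sides of the nucleus ($eZe$) or on the same side ($Zee$) [1–4]. Grémaud and Gaspard [5] found numerically that the scaled Fourier transforms of the ${}^1\mathbf S^e$ and ${}^1\mathbf P^o$ spectra both have peaks at the actions of these orbits (see also Ref. [6]). They concluded that collinear orbits should suffice for both symmetries.

The status of this conclusion has remained unclear, since non-collinear periodic orbits do exist [7,8]. Later work analysed the triple collision [9], related the fluctuations of the photoionization cross-section to orbits that begin and end there [10], and tabulated resonances up to $L=4$ [11]. General trace formulas at fixed symmetry are known [12–14], but they do not directly apply. The theorem of Cassanas [14], for instance, needs a smooth Hamiltonian and conjugate stabilizers throughout the zero angular momentum level. Both conditions fail at the collinear orbits. The methods of Ref. [15] allow unequal stabilizers, but concern the mean level density.

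Here we find spectra for which the collinear description is asymptotically exact. The simplest is
$$
F(\mathbf P^o)-F(\mathbf D^o)=\sum_{\gamma\ \mathrm{collinear}}\pm\,\zeta_\gamma\,\mathcal A_\gamma+o(1),\qquad E\to0^- .
$$
In this formula $F$ is a smoothed trace of the Green function, $\mathcal A_\gamma$ is a Gutzwiller term built on the collinear stability matrix, and $\zeta_\gamma$ is a multiplier of the bending motion. We also obtain the weight of each nondegenerate orbit in each separate spectrum. To our knowledge the cancellation has not been noticed before.

Some ingredients are familiar. The sum over bending quanta for $\mathbf S$ states appears in Refs. [1,2]. Its extension to $L>0$ agrees with the rovibrational picture of Kellman and Herrick [16], and with the treatment of the axial orbit of hydrogen in a magnetic field [17]. The weighting of orbits by group characters comes from Refs. [12–14].

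Section II defines the quantum quantities. Section III supplies the classical and semiclassical tools. The results are derived in Sec. IV, and Sec. V discusses their scope.

## II. HELIUM: QUANTUM DESCRIPTION

### A. Generalities

For $x=(x_1,x_2)\in\mathbb R^6$ and $Z\ge1$, let
$$
H_h=-\frac{h^2}{2}\nabla^2+V,\qquad V=-\frac1{r_1}-\frac1{r_2}+\frac1{Zr_{12}} .
$$
This operator is self-adjoint on the Sobolev space $H^2(\mathbb R^6)$. The Hamiltonian of Ref. [5] is $H_1$, and a dilation transforms it into $h^2H_h$. The energy $E=-h^2$ thus corresponds to $H_h=-1$. We write $\Omega$ for the set where $r_1r_2r_{12}\ne0$.

The symmetry group is $G=O(3)\times\{1,X\}$, where $X$ exchanges the electrons. It acts by unitary operators $U_g$. A symmetry class $\tau=(L,\eta,\epsilon)$ consists of an angular momentum, a parity $\eta=\pm1$ and an exchange sign, with $\epsilon=1$ for singlets and $-1$ for triplets.

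The character $\chi_\tau$ equals $\sum_{|k|\le L}e^{ik\alpha}$ on a rotation by $\alpha$. The inversion multiplies it by $\eta$, and $X$ multiplies it by $\epsilon$. With normalized Haar measure, the projector on the class is $\Pi_\tau=(2L+1)\int\chi_\tau(g)U_g\,dg$.

Any two vectors $x_1,x_2$ are fixed by some reflection. Hence
$$
\int_{O(3)}(\det Q)\,U_Q\,dQ=0, \tag{1}
$$
that is, there are no $\mathbf S^o$ states. We shall use this exact identity repeatedly.

### B. Smoothed traces

Let $A$ be a semiclassical pseudodifferential operator of order zero, with symbol $a(x,p)$ and with kernel supported in a fixed compact subset of $\Omega\times\Omega$. An example is multiplication by $\cos\theta_{12}$ times a smooth cutoff in $\Omega$. For $f\in C_c^\infty(0,\infty)$, put
$$
F_\tau(h)=\frac1{2L+1}\operatorname{tr}\left[\Pi_\tau A\int f(t)\,e^{-it(H_h+1)/h}\,dt\right]. \tag{2}
$$
This is $ih$ times the trace of $A$ with the Green function of the class $\tau$, restricted to the time window $f$. Throughout, $\tau$, $a$ and $f$ are fixed while $h\to0$.

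### C. Combinations of symmetry classes

Fix $\epsilon$. With $\eta=(-1)^L$ and $\Delta_{-1}=0$, define
$$
\Delta_L=F_{L,\eta,\epsilon}-F_{L+1,\eta,\epsilon}\quad(L\ge0),\qquad
\Gamma_L=\Delta_L-\Delta_{L-2}\quad(L\ge1). \tag{3}
$$
Thus $\Gamma_1$ is $\mathbf P^o-\mathbf D^o$, and $\Gamma_2$ is $\mathbf D^e-\mathbf F^e-\mathbf S^e+\mathbf P^e$.

**Lemma 1.** *The combination $\chi$ of characters that corresponds to $\Gamma_L$ satisfies*
$$
\chi(g)+\chi(g\sigma)=0 \tag{4}
$$
*for every reflection $\sigma$ and every $g$ commuting with it. Every finite combination of the $F_{L,\eta,\epsilon}$ with this property is a combination of the $\Gamma_L$.*

*Proof.* The exchange only gives a common factor, so we may take $g$ to be a rotation $Q$. Since $Q$ preserves the mirror plane, it is either a rotation by some angle $\alpha$ about the normal, or a half-turn about an axis in the plane. Also, $-\sigma$ is the half-turn about the normal. The mean of $\chi_\tau(Q)$ and $\chi_\tau(Q\sigma)$ is therefore
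$$
m_{L\eta}(Q)=\sum_{|k|\le L,\ (-1)^k=\eta}e^{ik\alpha}
\qquad\text{or}\qquad
m_{L\eta}(Q)=(-1)^L\,\frac{1+\eta}2, \tag{5}
$$
respectively.

For $\eta=(-1)^L$, the first expression equals $\sin[(L+1)\alpha]/\sin\alpha$ for both angular momenta $L$ and $L+1$. These functions of $\alpha$ are linearly independent. So the first expression cancels exactly in the combinations of the $\Delta_L$.

On $\Delta_L$, the second expression gives $2$ for even $L$ and $0$ for odd $L$. Both therefore cancel exactly in the combinations of the $\Gamma_L$. ∎

## III. HELIUM: SEMI-CLASSICAL TOOLS

We write $z=(x,p)$ for a phase-space point, $H$ for its energy, $J$ for its angular momentum and $\omega$ for the symplectic form. We set $\Sigma=\{H=-1,\ J=0\}$. The standard calculus of pseudodifferential operators and Lagrangian (WKB) distributions is used freely [18,19].

### A. Binary collisions

We apply the Kustaanheimo–Stiefel map to each electron [20]. It expresses $x_i$ quadratically in $u_i\in\mathbb R^4$, with $r_i=|u_i|^2$. The two circles of redundant variables form a torus $\mathbb T^2$.

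On torus-invariant functions, $r_1r_2(-ih\partial_t+H_h+1)$ becomes the operator with Weyl symbol
$$
\mathcal H=\frac{r_2|\nu_1|^2+r_1|\nu_2|^2}{8}-r_1-r_2+r_1r_2\Big(p_t+1+\frac1{Zr_{12}}\Big),
$$
where $\nu_i$ and $p_t$ are conjugate to $u_i$ and $t$. This symbol is smooth where $r_{12}\neq0$.

Its trajectories with $\mathcal H=0$ and zero torus momenta define the regularized flow $\phi^t$. Their parameter $s$ obeys $dt/ds=r_1r_2$. At $u_1=0$ one has $|\nu_1|^2=8$, so collisions with the nucleus occur at isolated instants. The flow is symplectic, commutes with $G$, and conserves $H$ and $J$.

Gérard and Knauf used this map to propagate wave fronts through a Coulomb singularity [21]. We follow their idea and keep track of the amplitude.

**Lemma 2.** *Let $a$ have compact support, and let $\phi^t$ be defined near this support for $t$ in a compact interval containing $0$. Up to $O(h^\infty)$ in trace norm, $e^{-it(H_h+1)/h}A$ has a continuous, compactly supported kernel $K$, concentrated on the classical trajectories. For $x\in\Omega$, locally,*
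$$
K(t,x,y)=(2\pi h)^{-N/2}\int e^{i\psi(t,x,y,\xi)/h}\,b\,d\xi,\qquad \xi\in\mathbb R^{N-6}. \tag{6}
$$
*Here $\psi$ is a nondegenerate phase generating $\phi^t$, with critical value $\int [p\cdot dx-(H+1)dt]$. The amplitude $b$ has an expansion in powers of $h$. The principal symbol is $a(z)|dt\,dz|^{1/2}$ times a Maslov phase.*

*Proof.* For short times this is the usual construction. Lift that solution to the variables $u$. The lifted operator is smooth, with real principal symbol and zero subprincipal symbol. The flow-out of the lifted Lagrangian manifold is embedded, because $t$ is strictly increasing and the torus acts freely on it, in directions independent of the flow. We solve the transport equations on it to all orders and average over the torus.

The resulting function descends to $K$, and
$$
(-ih\partial_t+H_h+1)K=(r_1r_2)^{-1}\,O(h^\infty).
$$
The right side is $O(h^\infty)$ in $L^2$, since $1/r$ is locally square integrable in three dimensions.

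The functions $K$ and $\partial_tK$ are bounded, so the pointwise Laplacian of $K$ is in $L^2$. It equals the distributional Laplacian. Indeed, a cutoff removing $r_i<\delta$ has second derivatives $O(\delta^{-2})$ on a volume $O(\delta^3)$. Thus $K(t,\cdot,y)\in H^2$, and Duhamel's formula bounds the error by $O(h^\infty)$ in $L^2$. The same holds for all $y$-derivatives, and $y$ stays in a compact set. This gives the trace norm bound.

Finally, $du$ is a constant times $dx\,d\vartheta/(r_1r_2)$, where $\vartheta\in\mathbb T^2$. The symbol $a|dt\,dz|^{1/2}$ therefore lifts to a constant times $a|ds\,dz\,d\vartheta|^{1/2}$. This half-density is invariant under the lifted flow, so it solves the transport equation across the collisions. ∎

### B. Triple collisions

The *lifetime* of a trajectory is the length of the maximal interval on which $\phi^t$ is defined. The following argument uses Sundman's function and McGehee's scaling [22].

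**Lemma 3.** *A trajectory of energy $-1$ with finite lifetime begins and ends in a triple collision. Its lifetime is at least that of the symmetric stretch (Wannier) orbit,*
$$
t_W=\pi\Big(2-\frac1{2Z}\Big).
$$

*Proof.* Let $R=|x|$. The quantity $x\cdot p=R\dot R$ is continuous at binary collisions, and
$$
\frac d{dt}(x\cdot p)=\tfrac12|p|^2-1. \tag{7}
$$
Hence $R^2+t^2$ is convex, and $R$ has a limit in $[0,\infty]$ at each finite end.

Suppose $R\ge2\rho>0$ near such an end. Since $\frac12|p|^2\le 1/r_1+1/r_2$, a passage of $\min r_i$ between $\rho/2$ and $\rho$ takes a time bounded below. Close to the end, one of two cases therefore holds throughout.

- Both $r_i\ge\rho/2$. Then $p$ and $1/r_{12}$ are bounded.
- One electron, say the first, has $r_1\le\rho$. Then $r_2\ge\sqrt3\rho$, the second electron has bounded acceleration, and $|\nu_1|^2=4r_1|p_1|^2$ is bounded.

In both cases the lifted trajectory stays in a compact subset of $\{r_{12}\neq0\}$, so it continues for infinite $s$. Since $|du_i/ds|$ is bounded below when $u_i$ is small, $\int r_1r_2\,ds$ diverges. This contradiction shows that $R\to0$.

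Now let the trajectory begin at $t=0$. Put
$$
v=R^{1/2}\dot R,\qquad k=\tfrac12R\,(|p|^2-\dot R^2)\ge0,
$$
and let a prime denote $R^{3/2}d/dt$. Then
$$
(\ln R)'=v,\qquad v'=k-R,\qquad -RV=k+\tfrac12v^2+R. \tag{8}
$$

Let $v_*=\limsup_{t\downarrow0}v\ge0$, and suppose it is finite. The new time then tends to $-\infty$ as $t\downarrow0$. Choose unit intervals of the new time, going to $-\infty$, at whose left ends $v\to v_*$. By (8) and the definition of $v_*$, we have $\int k\to0$ on these intervals, and $v\to v_*$ uniformly on them.

In their middle thirds pick instants where $k\to0$, and rescale the solution to $R=1$ there. Since $RV$ stays bounded, a subsequence converges to a collision-free initial condition. The limiting solution has $k=0$ near that instant, so it keeps its shape. Its configuration therefore obeys $\nabla V=cx$, with $c=-V=v_*^2/2\ge0$.

Taking a cross product in this equation gives $x_1\times x_2=0$. If both electrons were on one side, with $r_1<r_2$, we would get $c>r_1^{-3}>r_2^{-3}>c$. On opposite sides, $r_i^{-2}-cr_i=1/(Zr_{12}^2)$ for both $i$, which forces $r_1=r_2$. Thus either $v_*=\infty$, or
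$$
v_*^2/2=R_W:=\sqrt2\,\Big(2-\frac1{2Z}\Big).
$$

Start from an instant near $0$ at which $v\ge\sqrt{2R_W}-o(1)$. Follow the motion until $\dot R$ first vanishes, at $R=R_m$. On this arc $(v^2+2R)'=2vk\ge0$. Hence $R_m\ge R_W-o(1)$ and $\dot R^2\le2(R_m/R-1)$. Integrating, the arc lasts at least
$$
\frac{\pi R_W}{2\sqrt2}-o(1)=\frac{t_W}2-o(1).
$$
Time reversal gives a disjoint falling arc with the same bound. Equality holds for the symmetric stretch. ∎

### C. Periodic orbits

A *cycle* $\gamma$ is a trajectory in $\Sigma$, taken modulo $G$, together with a time $t_\gamma>0$ such that $\phi^{t_\gamma}z=gz$ for some $g\in G$. Repetitions count as distinct cycles. The *closing elements* $g$ form a coset of the stabilizer $G_z$.

By (7), the action of a cycle is $S_\gamma=2t_\gamma$. We write $\oint_\gamma a\,dt$ for the integral of the $G$-average of $a$ over one primitive period modulo $G$.

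Let $O$ be the span of the flow direction and the infinitesimal rotations at $z$. The flow direction is not itself a rotation. Otherwise $J=0$ would give $p=0$ and $\nabla V=0$, whence $H=-x\cdot\nabla V=0$.

The space $O$ is isotropic, and its symplectic orthogonal is $O^\omega=\ker d(H,J)$. The matrix $M=d(g^{-1}\phi^{t_\gamma})$ induces the stability matrix $P_g$ on $W=O^\omega/O$.

When $J=0$, the vectors $x_1,x_2,p_1,p_2$ span a plane or a line. This gives two kinds of cycles.

**Non-collinear cycles.** The stabilizer in $O(3)$ is $\{1,\sigma\}$, where $\sigma$ is the reflection in the plane. The closing elements commute with $\sigma$, because the flow preserves stabilizers. They form one or two pairs $\{Q_jX^j,\ Q_jX^j\sigma\}$, where $Q_j$ is a rotation and $j\in\{0,1\}$. Here $\dim W=4$.

**Collinear cycles.** The stabilizer is the group $O(2)$ fixing the axis. An element involving $X$ would force the symmetric stretch, which is not a cycle.

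The electrons never change sides or pass each other. The closing elements are therefore $(-X)^{n_\gamma}k$, with $k\in O(2)$ and $n_\gamma\in\{0,1\}$. The value $n_\gamma=1$ occurs only for $eZe$ cycles. Here $\dim W=6$, and axial symmetry gives
$$
P_g=P_\parallel\oplus(B\otimes k^{-1}),\qquad P_\parallel,\,B\in SL(2,\mathbb R).
$$
The matrix $P_\parallel$ describes collinear perturbations. The matrix $B$ describes bending in one transverse direction, at zero angular momentum and modulo rigid rotation.

We call a collinear cycle *nondegenerate* if $\operatorname{tr}P_\parallel\ne2$ and $|\operatorname{tr}B|\neq2$. We then select an eigenvalue $\zeta_\gamma$ of $B$.

- If $B$ is hyperbolic, $\zeta_\gamma$ is the eigenvalue of modulus less than one.
- If $B$ is elliptic, it is the time-$\theta$ flow of $(q^2+p^2)/2$ in suitable canonical coordinates, and $\zeta_\gamma=e^{-i\theta}$.

### D. Stationary phase

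For elliptic $B$, the matrix $1-P_g$ is singular when $k$ is a rotation by $\pm\theta$. Ordinary stationary phase fails there. We use instead Hörmander's device for oscillatory integrals [23].

**Lemma 4.** *Let $\Phi(c,w)=S+q(c,w)+O(|w|^3)$ be real and smooth, with $w\in\mathbb R^N$ and $q=\frac12w\cdot\Phi''(c)w$. Suppose that, for $c$ in a compact set, $\partial_wq$ and $\partial_cq$ never vanish together at $w\ne0$. Then $\Phi$ has no critical point there with small $w\ne0$. For smooth $b$ supported over that set and sufficiently near $w=0$,*
$$
(2\pi h)^{-N/2}\!\int e^{i\Phi/h}b\,dw\,dc
=e^{iS/h}\lim_{\lambda\downarrow0}\int\frac{b(c,0)\,dc}{\det[\lambda-i\Phi''(c)]^{1/2}}+O(h). \tag{9}
$$

*Proof.* Set $\delta=h^{1/2}$, $w=\delta v$ and $\Psi=\delta^{-2}[\Phi(c,\delta v)-S]$. The function $\Psi$ is smooth through $\delta=0$, where it equals $q$. Homogeneity and compactness give
$$
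D:=|v|^2|\partial_v\Psi|^2+|\partial_c\Psi|^2\ge \mathrm{const}\,|v|^4
$$
when $|\delta v|$ is small. This excludes other critical points.

The operator $(iD)^{-1}(|v|^2\partial_v\Psi\cdot\partial_v+\partial_c\Psi\cdot\partial_c)$ leaves $e^{i\Psi}$ unchanged. For $|v|\ge1$, each integration by parts with it gains $|v|^{-2}$, uniformly in $\delta$. Each derivative in $\delta$ costs at most $|v|^3$.

Hence $\int e^{i\Psi}b(c,\delta v)\,dv\,dc$ extends to a smooth function of $\delta$ near $0$. It is even, by the change $v\to-v$, so it equals its value at $0$ up to $O(\delta^2)$. The same bounds allow us to compute that value with a factor $e^{-\lambda|v|^2/2}$ and let $\lambda\downarrow0$. The Gaussian integral gives (9). ∎

## IV. ANALYTICAL RESULTS

Fix a neighbourhood of $\operatorname{supp}f\times\operatorname{supp}a$. A cycle is *relevant* if $(t_\gamma,z)$ lies in it for some point $z$ of the cycle. We make two assumptions.

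**(A)** Every trajectory through $\Sigma\cap\operatorname{supp}a$ has a lifetime greater than $\max\operatorname{supp}f$.

**(B)** The relevant collinear cycles are nondegenerate.

By Lemma 3, assumption (A) holds for every observable when $\operatorname{supp}f\subset(0,t_W)$.

### A. Localization of the trace

The operator $\mathcal D=(H_h+1)^2+\hat J^2$ is elliptic in $\Omega$ away from $\Sigma$. If $a$ vanishes near $\Sigma$, then for each $j\ge2$ we have $A=A_j\mathcal D^j+O(h^\infty)$, with $A_j$ of trace norm $O(h^{-6})$. Applied to $\Pi_\tau$ times the time integral in (2), $\mathcal D^j$ has norm $O(h^{2j})$. Such an observable contributes $O(h^\infty)$.

The trace (2) therefore exists. By a partition of unity, we may suppose that $a$ is supported in a small ball about a point $z_0\in\Sigma$, and $f$ in a small interval about a time $t_0$.

The trace is unchanged when $A$ is conjugated by $U_ge^{-isH_h/h}$. Suppose that the transported ball avoids the collisions. Write $A=AA'^*+O(h^\infty)$, with the symbol of $A'$ equal to one near the ball, and apply Lemma 2 to both factors. The conjugated operator is then pseudodifferential, with the transported principal symbol.

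This has two consequences. First, by (A) we can move the ball backwards until Lemma 2 applies on the whole support of $f$. Second, the coefficient of $\oint_\gamma a\,dt$ computed near one point of a cycle is the same near all its points.

Inserting (6) gives
$$
F_\tau=(2\pi h)^{-N/2}\int f(t)\chi_\tau(g)\,e^{i\Phi/h}\,b\;dt\,dg\,dx\,d\xi+O(h^\infty),
\qquad\Phi=\psi(t,gx,x,\xi). \tag{10}
$$
Put $p=-\partial_y\psi$, $z=(x,p)$ and $\tilde p=g^{-1}\partial_x\psi$. Then
$$
\partial_x\Phi=\tilde p-p,\qquad \partial_g\Phi=J(x,\tilde p),\qquad\partial_\xi\Phi=\partial_\xi\psi . \tag{11}
$$

Since $\psi$ is nondegenerate, the relations $\phi^tz=g(x,\tilde p)$ and $\partial_t\psi=-H(z)-1$ hold modulo smooth combinations of $\partial_\xi\psi$. Let $\mathcal I$ be the set of smooth combinations of the first derivatives of $\Phi$. Componentwise, we obtain
$$
\phi^tz-gz,\quad J(z),\quad H(z)+1\ \in\ \mathcal I . \tag{12}
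$$
The critical points are exactly the triples $(t_\gamma,g,z)$ of cycles and closing elements. Each cycle gives a four-dimensional critical manifold, on which $\Phi=S_\gamma$.

Let $Y$ denote a variation of $(t,g)$, and $Y\!\cdot\!z\in O$ the resulting variation of $g^{-1}\phi^tz$. The null vectors of the Hessian solve the linearized closing conditions. They are the pairs $(Y,v)$ with $v\in O^\omega$ and $(M-1)v+Y\!\cdot\!z=0$. Consequently
$$
\operatorname{rank}\operatorname{Hess}\Phi=N-\dim\ker(1-P_g). \tag{13}
$$

Where $1-P_g$ is invertible, we can use the clean intersection formula [18,19]. The trace pairs $K(t,gx,y)$ with $\delta(x-y)$. Both Lagrangian manifolds are parametrized by $(t,g,z)$, and the symplectic pairing of their tangent spaces is
$$
\mathcal B\big((Y,v),(Y',v')\big)=\omega\big((M-1)v+Y\!\cdot\!z,\,v'\big)\pm\omega(Y'\!\cdot\!z,\,Mv).
$$
The formula reads as follows. Complete a tangent basis of the critical manifold to a basis of unit volume for $dt\,dg\,dz$. The leading density on the tangent basis is then $f\chi_\tau a\,|\det\mathcal B|^{-1/2}$ times a locally constant phase, with $\mathcal B$ restricted to the added vectors.

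We add three groups of vectors:

- generators $Y_i$ such that the $Y_i\!\cdot\!z$ form a basis of $O$;
- lifts of a symplectic basis of $W$;
- vectors symplectically dual to the $Y_i\!\cdot\!z$.

The matrix of $\mathcal B$ is block anti-triangular. Its two corner blocks have determinants of modulus one, because $M$ acts on $O$ through conjugation by $g$. Its middle block gives $|\det(1-P_g)|$. Up to a locally constant phase, the leading density is thus
$$
e^{iS_\gamma/h}f(t_\gamma)\,\chi_\tau(g)\,a(z)\,|\det(1-P_g)|^{-1/2}\,d\ell . \tag{14}
$$
Here $d\ell$ is time along the cycle, multiplied by the normalized invariant measures on $G/G_z$ and on the closing coset.

### B. Collinear orbits

When $k$ is the rotation by $\alpha$ about the axis,
$$
|\det(1-P_g)|^{1/2}=|\det(1-P_\parallel)|^{1/2}\,|\operatorname{tr}B-2\cos\alpha| .
$$
When $k$ is a reflection, the last factor is replaced by $|4-(\operatorname{tr}B)^2|^{1/2}$, which is nonzero. The only degenerate points are therefore $\alpha=\pm\theta$, in the elliptic case.

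We check the hypothesis of Lemma 4 at these points, with $c$ running along the critical manifold. Let $w$ be a null vector of the Hessian, with phase-space component $v$. On null vectors, the third derivative of $\Phi$ does not depend on the coordinates. So $\partial_\alpha q(w)$ is the second-order term of $\partial_\alpha\Phi$ along $w$.

By (11), $\partial_\alpha\Phi$ is the axial component of $J(x,\tilde p)$. This is quadratic in the transverse variables, and $\delta\tilde p=\delta p$ along $w$. Hence $\partial_\alpha q(w)$ is the axial angular momentum of $v$, which depends only on the class of $v$ in $W$.

Write the bending position and momentum as complex numbers $q_b,p_b$. The fixed vectors of $P_g$ at $\alpha=\pm\theta$ are the circular motions $p_b=\pm iq_b$. Therefore
$$
\partial_\alpha q(w)=\operatorname{Im}(\bar q_bp_b)=\pm|q_b|^2 . \tag{15}
$$
Lemma 4 applies. In particular, the cycle is isolated among all cycles.

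Equation (15) also tells us how to pass the poles. On the spectral subspace of its two small eigenvalues, $\Phi''(c)$ equals $(\alpha\mp\theta)C(c)$, with $\pm C$ smooth and positive definite. In polar coordinates, this plane contributes to (9) the factor
$$
\frac1{2\pi}\int_{|e|=1}\frac{de}{\lambda-i(\alpha\mp\theta)\,e\cdot Ce}.
$$
As $\lambda\downarrow0$, it tends to a smooth nonvanishing function times $(\alpha\mp\theta\pm i0)^{-1}$.

Remove the factor $e^{iS_\gamma/h}f\chi_\tau a$ from the leading distribution and multiply by $\operatorname{tr}B-2\cos\alpha$. The result is smooth on the whole circle of rotations. By (14) it is locally constant away from $\pm\theta$, so it is constant. We write it as $e^{i\mu_\gamma}|\det(1-P_\parallel)|^{-1/2}d\ell$. This defines the Maslov phase $\mu_\gamma$, which is independent of $\tau$, $a$ and $f$.

The prescription at the poles is the one obtained by letting $\zeta$ approach the unit circle from inside in
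$$
\frac1{\operatorname{tr}B-2\cos\alpha}
=\frac{\zeta}{(1-\zeta e^{i\alpha})(1-\zeta e^{-i\alpha})}
=\frac{\zeta}{1-\zeta^2}\sum_{T\in\mathbb Z}\zeta^{|T|}e^{iT\alpha}.
$$
In the hyperbolic case this expansion holds directly. Set
$$
\mathcal A_\gamma=f(t_\gamma)\Big(\oint_\gamma a\,dt\Big)\frac{e^{iS_\gamma/h+i\mu_\gamma}}{|\det(1-P_\parallel)|^{1/2}} .
$$
The rotations carry half the measure of $O(2)$, so they contribute
$$
\tfrac12(\eta\epsilon)^{n_\gamma}\,\mathcal A_\gamma\,\frac{\zeta}{1-\zeta^2}\Big(1+2\sum_{T=1}^L\zeta^T\Big).
$$

On the reflections, the character is the constant $(\eta\epsilon)^{n_\gamma}\eta(-1)^L$. It multiplies a coefficient independent of $\tau$. By (1), the total vanishes for $L=0$, $\eta=-1$. That coefficient is therefore $\frac12\mathcal A_\gamma\zeta/(1-\zeta^2)$.

Up to $O(h)$, the cycle thus contributes
$$
(\eta\epsilon)^{n_\gamma}\,\mathcal A_\gamma\,\frac{\zeta}{1-\zeta^2}\left[\frac{1+\eta(-1)^L}2+\sum_{T=1}^L\zeta^T\right]. \tag{16}
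$$
The bracket becomes $1-\zeta^{L+1}$ in $\Delta_L$, and $\zeta^{L-1}(1-\zeta^2)$ in $\Gamma_L$.

### C. Non-collinear orbits

Suppose first that $1-P_g$ is invertible for all closing elements. Then (14) is a finite sum over them. Equation (1), applied separately to $j=0$ and $j=1$, shows that $g$ and $g\sigma$ have equal coefficients. Up to $O(h)$, the cycle contributes
$$
f(t_\gamma)\Big(\oint_\gamma a\,dt\Big)e^{iS_\gamma/h}\sum_j\epsilon^j\,m_{L\eta}(Q_j)\,c_{\gamma j},
\qquad|c_{\gamma j}|=\frac{2}{|G_z|\,|\det(1-P_{Q_jX^j})|^{1/2}}, \tag{17}
$$
with $c_{\gamma j}$ independent of $\tau$. By Lemma 1 this term cancels in $\Gamma_L$.

We now prove the cancellation without assuming invertibility. The plan is to replace the integrand by that of an $\mathbf S^o$ trace, which is exactly zero.

Let $\chi$ be the combination of characters for $\Gamma_L$. Let $g_+^0=Q_jX^j$ and $g_-^0=g_+^0\sigma$ be a pair of closing elements at a non-collinear point $(t_0,z_0)$.

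The stabilizer is finite. For $(z',z)$ near $(\phi^{t_0}z_0,z_0)$, the function $g\mapsto|z'-gz|^2$ therefore has a unique, nondegenerate minimum $G_\pm(z',z)$ near $g^0_\pm$. This minimum depends smoothly on $(z',z)$ and satisfies $G_\pm(gz,z)=g$.

Put $g_\pm(t,z)=G_\pm(\phi^tz,z)$. Taylor's formula and (12) give
$$
\chi(g)-\chi\big(g_\pm(t,z)\big)\in\mathcal I\qquad\text{for $g$ near } g_\pm^0 . \tag{18}
$$

If $J(z)=0$, let $\sigma_z$ be the reflection in the plane of motion. It fixes both $z$ and $\phi^tz$. Uniqueness of the minima then gives
$$
g_-=g_+\sigma_z,\qquad \sigma_zg_+\sigma_z=g_+ .
$$
By (4), $\chi(g_+)+\chi(g_-)$ vanishes on $\{J=0\}$, whether or not the trajectory closes. Since $J$ is a submersion at $z_0$, this function is a smooth combination of the components of $J$. By (12) it lies in $\mathcal I$.

Set $\beta(t,z)=\chi(g_+(t,z))$ and write $g=QX^j$. Together with (18), we obtain
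$$
\chi(g)-(\det Q)\,\beta(t,z)\in\mathcal I \tag{19}
$$
near both closing elements.

Now apply (1), for each $t$, to the trace with the observable $A\operatorname{Op}_h(\beta(t,\cdot))$ and the exchange factor $X^j$. The result is zero. It is also an integral of the form (10), with the same phase and with $\chi$ replaced at leading order by $(\det Q)\beta$. We subtract it from $\Gamma_L$, for each $j$ that occurs.

By (19), the remaining leading amplitude is a combination of derivatives of $\Phi$. One integration by parts turns the local contribution to $\Gamma_L$ into
$$
h\,(2\pi h)^{-N/2}\int e^{i\Phi/h}\,\tilde b\;dt\,dg\,dx\,d\xi , \tag{20}
$$
where $\tilde b$ is smooth, compactly supported, and has an expansion in powers of $h$.

Let $\kappa=\dim\ker(1-P_g)$. By (13), stationary phase applies in $N-\kappa$ variables. It leaves $h^{1-\kappa/2}$ times a bounded oscillatory integral in $4+\kappa$ variables. That integral tends to zero if its critical set has measure zero, as one sees by removing a neighbourhood of small measure and integrating by parts elsewhere.

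### D. Scaled spectroscopy

Summing over the finite partition of unity gives the main result. Let $\kappa$ now denote the largest value of $\dim\ker(1-P_g)$ over the relevant non-collinear cycles, with $\kappa=0$ if there are none.

**Theorem 1.** *Assume (A) and (B). For every $L\ge1$ and both spins,*
$$
\Gamma_L(h)=\sum_{\gamma\ \mathrm{collinear}}\big[(-1)^L\epsilon\big]^{n_\gamma}\,\zeta_\gamma^{\,L}\,\mathcal A_\gamma+O\big(h^{1-\kappa/2}\big), \tag{21}
$$
*and the sum is finite. If $\kappa=2$, and the relevant non-collinear cycles form a countable union of single cycles and smooth one-parameter families, the remainder is $o(1)$.*

For the last statement, the critical set has dimension at most five in the six remaining variables, so it has measure zero.

For a stable bending mode, $\zeta^L=e^{-iL\theta}$ is the phase of a two-dimensional oscillator with $L-1$ quanta. Each $\Gamma_L$ thus retains a single bending level. The cases $\kappa=1$ and $\kappa=2$ matter because bifurcating orbits and families can give terms larger than those of isolated orbits in a single spectrum.

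For the separate spectra, the same summation gives the following.

**Theorem 2.** *Assume (A), (B) and $\kappa=0$. For every class $\tau$, up to $O(h)$, $F_\tau$ is the finite sum of the collinear terms (16) and the non-collinear terms (17).*

Table I lists the first weights.

**TABLE I.** Weights relative to $\mathbf S^e$ at the same spin. The collinear entries are to be multiplied by $\eta^{n_\gamma}$.

| Spectrum | Collinear | Non-collinear, rotation by $\alpha$ | Non-collinear, half-turn |
|---|---|---|---|
| $\mathbf S^e$ | $1$ | $1$ | $1$ |
| $\mathbf P^e$ | $\zeta$ | $1$ | $-1$ |
| $\mathbf P^o$ | $1+\zeta$ | $2\cos\alpha$ | $0$ |
| $\mathbf D^o$ | $\zeta+\zeta^2$ | $2\cos\alpha$ | $0$ |
| $\mathbf D^e$ | $1+\zeta+\zeta^2$ | $1+2\cos2\alpha$ | $1$ |
| $\mathbf F^e$ | $\zeta+\zeta^2+\zeta^3$ | $1+2\cos2\alpha$ | $-1$ |
| $\Gamma_1$ | $1-\zeta^2$ | $0$ | $0$ |
| $\Gamma_2$ | $\zeta(1-\zeta^2)$ | $0$ | $0$ |

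To read these results as scaled spectra, put $y=1/\sqrt{-E}$ and consider
$$
\lim_{y_0\to\infty}\frac1{y_0}\int_{y_0}^{2y_0}e^{-iSy}\,\Gamma_L(1/y)\,dy .
$$
Whenever the remainder in (21) tends to zero, this limit is the sum of the coefficients of the collinear cycles with $S_\gamma=S$. It vanishes at every other action. The same transform applied to Theorem 2 has three consequences.

1. A collinear cycle contributes at the same action in $\mathbf S^e$ and $\mathbf P^o$, as observed in Ref. [5]. The ratio of the two contributions is $(-1)^{n_\gamma}(1+\zeta)$. For stable bending its modulus is $2|\cos(\theta/2)|$.

2. The ratio of the $\mathbf P^e$ and $\mathbf S^e$ contributions is $\zeta$ itself. The bending angle, including its sign, can therefore be read from two quantum spectra.

3. A non-collinear cycle that closes only by turning its plane over is absent, at leading order, from all odd-parity spectra. On the other hand, every nondegenerate non-collinear cycle has a nonzero coefficient in $\mathbf S^e$ for at least one spin.

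An exactly solvable model gives an independent check. Take two isotropic oscillators, and count their quanta with variables $q_1,q_2$. The $\mathbf P^o$ states are generated by $x_1$ and $x_2$ over polynomials in the three scalar products. The $\mathbf D^o$ states carry an extra factor $x_1\times x_2$. The difference of the two generating functions is
$$
\frac{(q_1+q_2)(1-q_1q_2)}{(1-q_1^2)(1-q_2^2)(1-q_1q_2)}=\frac{q_1+q_2}{(1-q_1^2)(1-q_2^2)} .
$$
This counts exactly the odd states of two oscillators on a line.

## V. CONCLUSIONS

The collinear description suggested by the scaled spectra of Ref. [5] omits terms of leading order when it is applied to a single symmetry class. It becomes asymptotically exact for the combinations $\Gamma_L$, of which $\mathbf P^o-\mathbf D^o$ is the simplest. By Lemma 1, these span all finite combinations in which the cancellation follows from symmetry alone.

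For helium, assumption (A) is automatic in the range $S/2\pi<1.75$. According to the actions listed in Ref. [5], this range contains the Langmuir orbit ($0.6761$), the frozen planet ($0.7458$), their second repetitions, and the asymmetric stretch ($0.9145$). At larger actions, the observable must avoid the trajectories that join two triple collisions within the time considered. These are the orbits studied in Ref. [10], and we have not estimated their contribution.

There are other limits to the result. Assumption (B) agrees with the published numerical stabilities of the short collinear orbits [1–3], but it is not proved here, and neither is a bound on $\kappa$. The observables vanish near the collisions and at infinity. The phase $\mu_\gamma$, common to all classes, has not been evaluated. Finally, a fixed time window determines the peaks of the scaled spectrum, but does not resolve individual resonances.

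Resonances with $L=1$ and $L=2$ have already been computed by a common method [11]. Extending both sets to higher thresholds would give a direct test of Eq. (21).
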